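\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\FNR}{FNR}
\DeclareMathOperator{\FDP}{FDP}
\DeclareMathOperator{\FNP}{FNP}
\newcommand{\fr}{\mathfrak R}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\hS}{\widehat S}
\newcommand{\hD}{\widehat D}
\newcommand{\eps}{\varepsilon}

\title{The sharp multiple testing boundary under dependence\\ and in high-dimensional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
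The asymptotic minimax value of the multiple testing risk FDR+FNR is known exactly for sparse vectors observed in independent noise. We determine it for correlated Gaussian noise and for high-dimensional linear regression. The design may be any deterministic matrix satisfying a sparse Riesz condition; in particular, every noise covariance with spectrum bounded above and below is allowed. Let $\gamma_i$ be the least energy of a group of signals of size at least one that contains coordinate $i$. For $s$ signals of size at least $a$ among $n$ coordinates, with $s\to\infty$ and $s=o(n)$, the minimax risk is
\[
\Pb\Big(\min_{s\le k\le n}\big\{a\sqrt{\gamma_{(k)}}-\sqrt{2\log(k/s)}\big\}\Big)+o(1).
\]
The risk is attained without knowledge of $a$ or $s$, and in polynomial time when the full spectrum is bounded. The formula shows how much can be gained from dependence, and how much is lost when signals cancel each other. The FNR accounts for the whole of the optimal risk, and the same formula holds for the classification loss.
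\end{abstract}

\noindent\textbf{Keywords:} multiple testing, sharp asymptotic minimaxity, false discovery rate, dependence, sparse regression.

\section{Introduction}

\subsection{Background}

How strong must sparse signals be before they can be located with few false discoveries and few omissions? For independent observations there is a precise answer. Suppose that $s$ out of $n$ Gaussian observations of unit variance have mean at least $\sqrt{2\log(n/s)}+b$ in modulus, and that the others are centred. Abraham, Castillo and Roquain \cite{ACR} proved that the smallest worst-case value of FDR+FNR tends to the Gaussian tail probability $\Pb(b)$. Under polynomial sparsity, a suitably tuned Benjamini--Hochberg (BH) procedure \cite{BH} attains this value.

In applications test statistics are usually correlated, and in regression they are coupled through the design. Regression is the first direction for further work named in \cite{ACR}. This paper finds the exact risk in both settings. In general it cannot be obtained by inserting the standard error of one coefficient into the independent formula, because the hardest signals may come in groups that partly cancel.

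\subsection{Linear model and dependent sequences}

We observe
\begin{equation}\label{model}
Y=X\theta+\xi,\qquad \xi\sim\cN(0,I_N),
\end{equation}
where $X\in\R^{N\times n}$ is known and deterministic, and we test $H_{0,i}:\theta_i=0$ for $1\le i\le n$. The number $n$ of hypotheses may be far larger than $N$. Write $G=X^\top X$. The \emph{dependent sequence model} $W\sim\cN(\theta,\Sigma)$, with $\Sigma$ known, is the special case $Y=\Sigma^{-1/2}W$ and $G=\Sigma^{-1}$.

\subsection{Multiple testing risks and separation of hypotheses}

We identify a procedure, possibly randomised, with its rejection set $\hS\subset\{1,\dots,n\}$. With $S=S_\theta$ the support of $\theta$, put
\[
\FDP=\frac{|\hS\setminus S|}{|\hS|\vee1},\qquad \FNP=\frac{|S\setminus\hS|}{|S|\vee 1}.
\]
Their expectations are $\FDR(\theta,\hS)$ and $\FNR(\theta,\hS)$, and the risk is $\fr=\FDR+\FNR$. As in \cite{ACR}, the parameter set is the beta-min class
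\[
\Theta=\Theta(a,s)=\{\theta\in\R^n:\ |S_\theta|=s,\ |\theta_i|\ge a\text{ for all }i\in S_\theta\}.
\]
Positions, signs and magnitudes are otherwise arbitrary. The quantities $N,X,s$ and $a>0$ depend on $n$, and throughout $s\to\infty$ and $n/s\to\infty$.

\subsection{Questions of interest}

\begin{itemize}
\item Which feature of $G$ determines $\inf_{\hS}\sup_{\Theta}\fr$? Does the transition from $1$ to $0$ keep its Gaussian profile?
\item How much can be gained over BH by using the correlations?
\item Can the optimal risk be reached when $a$ and $s$ are unknown? Can it be reached efficiently?
\item Does the FNR still dominate the FDR at the boundary?
\end{itemize}

\subsection{Related literature}

For independent noise, the first-order boundary for thresholding rules is in \cite{AC}, and the minimax Hamming risk is studied in \cite{BNST}. Further procedures have since been shown to attain the sharp risk of \cite{ACR}; see for example \cite{BCV,Gh}.

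Under dependence, \cite{RJW} gives lower bounds for rules that reject the largest observations, and \cite{GS} studies exact recovery by thresholding. Hall and Jin \cite{HJ} showed that correlation helps in the global detection problem. Ghosh and Chakrabarti \cite{GC} obtain the leading Bayes risk for one-factor covariances under a two-groups prior. For regression with independent Gaussian covariates, Ndaoud and Tsybakov \cite{NT} give nearly matching bounds on the minimax Hamming risk.

The closest work on general correlated designs is that of Jin, Zhang and Zhang \cite{JZZ}; see also \cite{JJ,JZ}. They find the optimal Hamming error up to logarithmic factors, for sparse Gram matrices and supports drawn from a Bernoulli model. Almost all signals are then isolated. Here the support is worst-case, so all signals may interact, and the risk is needed up to an additive $o(1)$. We know of no earlier result of this precision for general designs or covariances.

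Several of our tools are borrowed. The graph of strong correlations and the $\chi^2$ tests on its connected subsets come from \cite{JZZ}, where constrained quadratic forms similar to \eqref{gamma} also appear. The quantity \eqref{gamma} is moreover an analogue of Forney's minimum distance \cite{Fo}. We use the screen-and-clean principle \cite{WR} and splitting by added noise \cite{TT,RY}. The lower bound uses a change of measure in the style of \cite{PPV}, and Lemma~\ref{lem:catch} is in the spirit of Maurey's sampling argument.

\subsection{Outline and notation}

Section~\ref{sec:main} states the results and Section~\ref{sec:ex} evaluates them in examples. The procedures are defined in Section~\ref{sec:proc}. Section~\ref{sec:disc} is a discussion, and Section~\ref{sec:proofs} contains the proofs.

\emph{Notation.} We write $\Phi$ for the standard normal distribution function, $\Pb=1-\Phi$, and $L_m=\log(n/m)$. The norm $\|\cdot\|$ is Euclidean, and $\|u\|_0$ is the size of the support of $u$. The vector $u_D$ is the restriction of $u$ to $D$, extended by zero where needed. The matrix $P_D$ projects onto the span of the columns of $X$ indexed by $D$. Constants in $\lesssim$ and $O(\cdot)$, and constants $c>0$, do not depend on $n$, $m$ or $\theta$.

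\section{Sharp boundaries for general designs}\label{sec:main}

\subsection{Assumption on the design}

We use the sparse Riesz condition of \cite{ZH}, at an order slightly above the sparsity.

\begin{assumption}\label{ass}
There are a constant $\kappa\ge1$ and integers $\bar s\ge s$ with $n/\bar s\to\infty$ such that, for large $n$,
\begin{equation}\label{src}
\kappa^{-1}\|u\|^2\le\|Xu\|^2\le\kappa\|u\|^2\qquad\text{whenever }\|u\|_0\le \bar s\,L_{\bar s}^5 .
\end{equation}
\end{assumption}

One may take $\bar s=s$, except in the adaptive results, where $\bar s$ is a known upper bound on $s$. If the spectrum of $G$ lies in $[\kappa^{-1},\kappa]$, any $\bar s=o(n)$ with $\bar s\ge s$ will do. We assume no incoherence, no decay of correlations and no stationarity.

\subsection{Minimax multiple testing risk}

Define the \emph{minimal energy} of coordinate $i$ by
\begin{equation}\label{gamma}
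\gamma_i=\min\big\{\|Xu\|^2:\ u_i\ne0,\ \ |u_j|\ge1\text{ whenever }u_j\neq0,\ \ \|u\|_0\le\bar s\big\}.
\end{equation}
Then $\kappa^{-1}\le\gamma_i\le G_{ii}\le\kappa$. Minimisers have at most $\kappa^2$ nonzero entries (Lemma~\ref{lem:min}), so for large $n$ the value does not depend on $\bar s$. Let $\gamma_{(1)}\le\dots\le\gamma_{(n)}$ be the ordered values, and set
\begin{equation}\label{bn}
b_n=\min_{s\le k\le n}\Big\{a\sqrt{\gamma_{(k)}}-\sqrt{2\log(k/s)}\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
In model \eqref{model}, under Assumption~\ref{ass}, for any sequence $a>0$,
\[
\inf_{\hS}\sup_{\theta\in\Theta(a,s)}\fr(\theta,\hS)=\Pb(b_n)+o(1).
\]
\end{theorem}

The formula describes two choices open to the adversary. Signals can be grouped so as to minimise their energy, which gives $\gamma_i$. They can also be confined to the $k$ hardest locations, which gives a search over $k$ positions in place of $n$. The theorem says that nothing else helps the adversary, not even large groups coupled through many small correlations.

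\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, the minimax risk tends to $0$ if and only if $b_n\to+\infty$, and to $1$ if and only if $b_n\to-\infty$. Suppose that $\gamma_i=\gamma+o(L_s^{-1/2})$ uniformly outside a set of fewer than $s$ indices. Then, for fixed $b\in\R$, the minimax risk tends to $\Pb(b)$ when
\[
a=\big(\sqrt{2\log(n/s)}+b\big)/\sqrt\gamma .
\]
\end{corollary}

Indeed, $b_n=b+o(1)$ in that case. For $G=I$ this is Theorem~1 of \cite{ACR}.

\subsection{Adaptation}

Section~\ref{sec:proc} defines two procedures, $\hS^{\rm A}$ and $\hS^{\rm B}$. They use $X$ and $\bar s$, but not $a$ or $s$.

\begin{theorem}\label{thm:adapt}
Grant Assumption~\ref{ass} and suppose that $\liminf b_n>-\infty$.
\begin{enumerate}
\item[(i)] The procedure $\hS=\hS^{\rm A}$ satisfies
\[
\sup_{\theta\in\Theta}\FDR(\theta,\hS)=o(1),\qquad \sup_{\theta\in\Theta}\FNR(\theta,\hS)=\Pb(b_n)+o(1).
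\]
\item[(ii)] If the spectrum of $G$ lies in $[\kappa^{-1},\kappa]$, the same holds for $\hS=\hS^{\rm B}$, which is computable in polynomial time for fixed $\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Dominating FNR and classification}

Let $B_n\ge1$. Following \cite{ACR}, call a procedure \emph{sparsity preserving} if $\sup_\Theta P_\theta(|\hS|>B_ns)\to0$.

\begin{theorem}\label{thm:fnr}
Grant Assumption~\ref{ass}. If $\log B_n=o(\sqrt{L_s})$, every sparsity preserving procedure has $\sup_\Theta\FNR\ge\Pb(b_n)-o(1)$. Moreover,
\[
\inf_{\hS}\sup_{\theta\in\Theta}E_\theta|\hS\,\triangle\, S_\theta|/s=\Pb(b_n)+o(1).
\]
\end{theorem}

Thus tolerating a fixed FDR does not lower the worst-case FNR of a sparsity preserving procedure. This phenomenon, discovered in \cite{ACR}, does not require independence.

\section{Illustrations}\label{sec:ex}

\subsection{Correlated noise}

Let $W\sim\cN(\theta,\Sigma)$ with $\Sigma_{ii}=1$, under Assumption~\ref{ass}. The Cauchy--Schwarz inequality gives $u_i^2\le u^\top\Sigma^{-1}u$, so that
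\[
1\le\gamma_i\le(\Sigma^{-1})_{ii}.
\]
Independence is therefore asymptotically the least favourable case. Equality on the left forces $u=\pm\Sigma e_i$, so it holds only if $W_i$ is independent of the other coordinates. The right side is the precision with which $\theta_i$ could be estimated if all other means were known. In the following examples $\rho$ is fixed and Corollary~\ref{cor} applies.

\begin{example}[Autoregressive noise]
Let $\Sigma_{ij}=\rho^{|i-j|}$ with $|\rho|<1$. Then
\[
u^\top\Sigma^{-1}u=u_1^2+(1-\rho^2)^{-1}\sum_{i\ge2}(u_i-\rho u_{i-1})^2 .
\]
If the support of $u$ has endpoints $1<p\le q<n$, the terms $i=p$ and $i=q+1$ contribute at least $(1+\rho^2)/(1-\rho^2)$. This is the energy of a single signal. By Lemma~\ref{lem:min}, only $O(1)$ coordinates are affected by the ends. Hence $\gamma=(1+\rho^2)/(1-\rho^2)$.
\end{example}

\begin{example}[Correlated blocks]
Let $\Sigma$ consist of blocks of fixed size $d\ge2$, with correlation $\rho\in[0,1)$ inside each block. Put $\omega=\rho/(1+(d-1)\rho)$. With $k$ signals in a block the least energy is $k(1-\omega k)/(1-\rho)$. This is concave in $k$, so the minimum is at $k=1$ or $k=d$:
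\[
\gamma=\frac1{1+(d-1)\rho}\,\min\Big\{\frac{1+(d-2)\rho}{1-\rho},\ d\Big\}.
\]
For every $d$ there is a transition at $\rho=1/2$. Below it the hardest signals are isolated, and above it they fill whole blocks. As $\rho\to1$, $\gamma$ tends to $1$ although $(\Sigma^{-1})_{ii}$ diverges.
\end{example}

\begin{example}[Equicorrelation]
Let $\Sigma=(1-\rho)I+\rho\mathbf 1\mathbf 1^\top$ with $0<\rho<1$. The spectrum is unbounded, but $(1-\rho)u^\top\Sigma^{-1}u$ lies between $(1-\|u\|_0/n)\|u\|^2$ and $\|u\|^2$. So Assumption~\ref{ass} holds, and $\gamma=1/(1-\rho)$.
\end{example}

\begin{remark}[BH misses the boundary]
Suppose that $\Sigma$ has bounded spectrum. Let all signals equal $a=(1-2\eta)\sqrt{2L_s}$ with $0<\eta<1/2$, and put $t=(1-\eta)\sqrt{2L_s}$. Only $o_P(s)$ signals have $|W_i|\ge t$. The number of nulls with $|W_i|\ge t$ has mean much larger than $s$. Its variance is of the order of its mean at most, by Hermite expansion, since entrywise powers of $\Sigma$ have norm at most $\|\Sigma\|$. Hence any rule that thresholds the $|W_i|$ at a common, possibly data-driven, level has risk at least $1-o(1)$. This includes BH at any level. If Corollary~\ref{cor} applies with $\gamma>(1-2\eta)^{-2}$ fixed, the minimax risk nevertheless tends to $0$.
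\end{remark}

\subsection{Regression with correlated covariates}

\begin{example}
Let $X$ have independent $\cN(0,\Gamma/N)$ rows, where the spectrum of $\Gamma$ is bounded above and below, and let $N\gg sL_s^6$. By standard Gaussian concentration, Assumption~\ref{ass} holds with probability tending to one, and $\max_{i,j}|G_{ij}-\Gamma_{ij}|=O_P(\sqrt{\log n/N})=o_P(L_s^{-1/2})$. By Lemma~\ref{lem:min}, Theorem~\ref{thm:main} then holds conditionally on $X$ with $u^\top\Gamma u$ in place of $\|Xu\|^2$ in \eqref{gamma}.

For $\Gamma_{ij}=\rho^{|i-j|}$ one finds
\[
\gamma=\min\{1,\ 2(1-|\rho|)\}.
\]
To see this, let $p\le q$ be the endpoints of the support of $u$, and put $y_k=\sum_{i\ge k}\rho^{i-k}u_i$. Then $u^\top\Gamma u=y_p^2+(1-\rho^2)\sum_{p<k\le q}y_k^2$. The minimum is $1$ for $q=p$ and $2(1-|\rho|)$ for $q=p+1$. For $q>p+1$, minimising over $y_{p+1}$ gives at least $(1-\rho^2)(u_p^2+u_q^2)\ge2(1-|\rho|)$. So correlation costs nothing up to $|\rho|=1/2$, and beyond that point it raises the boundary by the factor $(2-2|\rho|)^{-1/2}$.
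\end{example}

\section{Optimal procedures}\label{sec:proc}

We first define rules for a working sparsity $m\le\bar s$, and then choose $m$. Write $L=L_m$ and
\[
\delta=L^{-2/3},\qquad \lambda=L^{2/5},\qquad \eps=L^{-1/4},\qquad f=m(\log L)/L .
\]
Join distinct $i$ and $j$ by an edge if $|G_{ij}|\ge L^{-9/4}$. Connectedness and components refer to this graph. Let $r_i$ be the rank of $\gamma_i$ in increasing order, with ties broken arbitrarily. For a nonempty set $C$ put
\[
\tau_i=\sqrt{2\log(1\vee r_i/m)},\qquad \tau_C=\min_{i\in C}\tau_i,\qquad t_C=\sqrt{\tau_C^2+\lambda|C|}.
\]
Harder coordinates thus receive lower thresholds.

Draw $\xi^0\sim\cN(0,I_N)$ independently of $Y$, and form
\[
Y'=Y+\delta^{1/2}\xi^0=X\theta+\xi',\qquad Y''=Y-\delta^{-1/2}\xi^0=X\theta+\xi''.
\]
The noises $\xi'$ and $\xi''$ are independent, with variances $1+\delta$ and $1+1/\delta$. The copy $Y'$ is accurate enough to preserve the sharp boundary. The copy $Y''$ is too noisy for a search over all supports, but it can choose from a short list of them.

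\subsection{Rule A: general designs}

\begin{enumerate}
\item \emph{Pilot.} Let $\tilde\theta$ minimise $\|Y'-X\beta\|$ over $\|\beta\|_0\le m$, and let $D_0$ be its support. A connected set $C$ with $|C|\le m$ is \emph{significant} if $\|P_C(Y'-X\tilde\theta)\|\ge t_C$.
\item \emph{Candidates.} Put $\cH(v)=\{j:|(Gv)_j|\ge1\}$. A \emph{move} replaces a set $D$ by $D\cup F\cup U$, where
\begin{itemize}
\item $F$ is any set with $|F|\le f$;
\item $v$ is any vector supported on $D\cup F$ with $\|v\|^2\le mL^4$;
\item $|U|\le m$, and each component of $U$ is significant or meets $F\cup\cH(v)$.
\end{itemize}
Let $\ell(D)$ be the least number of moves leading from $D_0$ to $D$. The candidates are the sets with $\ell(D)\le L^{1/8}$.
\item \emph{Selection.} Let $\hD$ maximise $\|P_DY''\|^2-mL^{9/10}\ell(D)$ over the candidates. Let $\hat\theta$ be the least squares fit of $Y''$ on $\hD$, and put $\hS_m=\{j:|\hat\theta_j|\ge L^{0.49}\}$.
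\end{enumerate}

The idea is that a group of signals is either nearly free of interference from the others, or cheap to describe. In the first case its $\chi^2$ test has the optimal power. In the second case a few moves reach it, whether or not it is significant.

\subsection{Rule B: bounded spectrum}

Let $W''=G^{-1}X^\top Y''$ and $A=\{j:|W''_j|\ge L^{5/12}\}$. Let $\check\theta$ be the least squares fit of $Y'$ on $A$. Call $j\in A$ \emph{heavy} if $\sum_lG_{jl}^2\ge1/L$, where the sum runs over the $l\in A\setminus\{j\}$ not adjacent to $j$. For a component $C$ of $A$, put $Q_C=\big(((G_{AA})^{-1})_{CC}\big)^{-1}$. Then $\hS_m$ is the union of the components $C$ of $A$ that contain a heavy vertex or satisfy $\|Q_C^{1/2}\check\theta_C\|\ge t_C$.

Each $\gamma_i$ can be found by enumerating supports and signs of size at most $\kappa^2$ and solving convex quadratic programs of bounded dimension. Rule B therefore runs in polynomial time.

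\subsection{Choice of the sparsity}

Let $\nu=1/120$. Consider the grid $m_0=\bar s$, $m_{k+1}=\lfloor m_k/L_{m_k}^{\nu}\rfloor$, stopped before it reaches zero. Let $\hat m$ be the largest grid point with $|\hS_m|\ge2mL_m^{-2\nu}$. Output $\hS_{\hat m}$, or $\emptyset$ if there is no such point. Applied to Rules A and B, this defines $\hS^{\rm A}$ and $\hS^{\rm B}$.

\begin{remark}
Randomisation can be removed. Write $Y_1=\eta(k+u)$ with $k\in\mathbb Z$ and $u\in[0,1)$, and split the binary digits of $u$ into two numbers $u'$ and $u''$. As $\eta\to0$, the pair $(\eta(k+u'),u'')$ converges in total variation, uniformly in $\theta$, to $Y_1$ together with an independent uniform variable. So $u''$ can be used to generate $\xi^0$.
\end{remark}

\section{Discussion}\label{sec:disc}

\emph{Overview of the results.} The Gaussian transition profile and the dominance of the FNR hold for all designs satisfying Assumption~\ref{ass}. The design enters only through the numbers $\gamma_i$. The minimax risk is asymptotically that of an independent sequence with variances $1/\gamma_i$, since the latter has the same $b_n$.

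\emph{The assumption.} The power $5$ in \eqref{src} has not been optimised, but the order cannot be reduced to a fixed multiple of $s$. Take independent $\cN(0,1/N)$ entries and $N=\lceil KsL_s\rceil$. For $K$ large, \eqref{src} holds up to any prescribed multiple of $s$, and $\gamma_i\to1$ uniformly, with high probability. Let $a=(1+\eta)\sqrt{2L_s}$, so that $b_n\to\infty$. Under the uniform prior on vectors with $s$ entries $\pm a$, the information that $Y$ carries about $\theta$ is at most $\frac N2\log\{1+(1+o(1))sa^2/N\}$. This is below $(1-\eta)sL_s$ for small $\eta$, so by Fano's inequality the risk cannot vanish. This capacity obstruction is well known; see \cite{RXZ}.

\emph{Future directions.} We have treated Gaussian noise of known covariance and the beta-min class. Other noise laws and arbitrary profiles of signal strengths, both covered by \cite{ACR} under independence, are not treated here. Rule A is not computationally efficient, and we do not know whether an efficient rule exists under Assumption~\ref{ass} alone. Our tuning constants are chosen for the asymptotic analysis and are not meant for practical sample sizes.

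\section{Proof of Theorems~\ref{thm:main}--\ref{thm:fnr}}\label{sec:proofs}

Throughout, $n$ is large. Since $m\mapsto mL_m^5$ increases on $[1,\bar s]$, \eqref{src} holds at order $mL_m^5$ for every $m\le\bar s$.

\subsection{Two properties of the design}

\begin{lemma}\label{lem:count}
Let $m\le\bar s$ and $x>0$. Suppose that $\|v\|_0\le mL_m^5$ and $\kappa^2\|v\|^2/x^2\le mL_m^5-1$. Then at most $\kappa^2\|v\|^2/x^2$ coordinates of $Gv$ have modulus at least $x$.
\end{lemma}

\begin{proof}
For $|J|\le mL_m^5$, \eqref{src} gives $\|(Gv)_J\|\le\kappa\|v\|$. A set $J$ of $\lfloor\kappa^2\|v\|^2/x^2\rfloor+1$ such coordinates would violate this.
\end{proof}

\begin{lemma}\label{lem:min}
A minimiser $u$ in \eqref{gamma} satisfies $\|u\|_0\le\|u\|_1\le\kappa^2$. Its support is connected in the graph that joins $j$ and $l$ when $|G_{jl}|\ge\kappa^{-5}$.
\end{lemma}

\begin{proof}
We have $\|u\|_0\le\|u\|_1\le\|u\|^2\le\kappa\gamma_i\le\kappa^2$. Suppose that the support splits into $C\ni i$ and $C'\neq\emptyset$ with no edge between them. Then
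\[
\|Xu\|^2\ge\|Xu_C\|^2+\kappa^{-1}-2\kappa^{-5}\|u_C\|_1\|u_{C'}\|_1\ge\|Xu_C\|^2+\kappa^{-1}/2 .
\]
Since $u_C$ is feasible, this contradicts minimality.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:low}
Let $B_n\ge1$ with $\log B_n=o(\sqrt{L_s})$. If $|\hS|\le B_ns$ always, then $\sup_\Theta\FNR\ge\Pb(b_n)-o(1)$, uniformly over such procedures.
\end{prop}

\begin{proof}
By passing to subsequences we may assume that $b_n$ is bounded above. Let $k$ attain the minimum in \eqref{bn}, and put $\mu=a\sqrt{\gamma_{(k)}}$. Since $b_n\le a\sqrt\kappa-\sqrt{2L_s}$ and $\mu\ge a/\sqrt\kappa$,
\begin{equation}\label{klarge}
\sqrt{2\log(k/s)}=\mu-b_n\ge\kappa^{-1}\sqrt{2L_s}-(1-\kappa^{-1})b_n\gtrsim\sqrt{L_s}.
\end{equation}

Choose a minimiser in \eqref{gamma} for each of the $k$ coordinates of lowest rank. The graph of Lemma~\ref{lem:min} has degree at most $\kappa^{12}$, by Lemma~\ref{lem:count}. Each support lies within distance $\kappa^2$ of its own coordinate, so it meets only $O(1)$ of the other supports. A greedy choice and the pigeonhole principle give $p+1\gtrsim k$ minimisers $u^0,\dots,u^p$ with disjoint supports of a common size $d\le\kappa^2$.

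Let $q=\lfloor s/d\rfloor$. Let $\theta^0$ equal $a$ on $s-qd$ coordinates of the support of $u^0$, and $0$ elsewhere. For $I\subset\{1,\dots,p\}$ put $\theta^I=\theta^0+a\sum_{i\in I}u^i$. This vector lies in $\Theta$ when $|I|=q$.

Draw $I$ uniformly among the sets of size $q$, then $i$ uniformly in $I$, then $j$ uniformly in the support of $u^i$. Put $J=I\setminus\{i\}$, and write $\mathbb E$ for the average over these draws. Given $J$, the index $j$ is uniform on a set of $(p-q+1)d\gtrsim k$ elements. Hence
\[
\mathbb E\,P_{\theta^J}(j\in\hS)\lesssim B_ns/k .
\]
The means $X\theta^I$ and $X\theta^J$ are at distance at most $\mu$. By the Neyman--Pearson lemma,
\[
P_{\theta^I}(j\in\hS)\le\Psi\big(P_{\theta^J}(j\in\hS)\big),\qquad\Psi(y)=\Phi\big(\mu-\Pb^{-1}(y)\big).
\]
The function $\Psi$ is increasing and concave, and $\Pb^{-1}(y)=\sqrt{2\log(1/y)}+o(1)$ as $y\to0$. Jensen's inequality, \eqref{klarge} and the condition on $B_n$ now give
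\[
\mathbb E\,P_{\theta^I}(j\in\hS)\le\Phi\big(\mu-\sqrt{2\log(k/s)}+o(1)\big)=\Phi(b_n)+o(1).
\]
Therefore $\mathbb E\FNR(\theta^I,\hS)\ge\Pb(b_n)-d/s-o(1)$.
\end{proof}

Given any procedure $\hS$, let $\hS'=\hS$ if $|\hS|\le B_ns$ and $\hS'=\emptyset$ otherwise. When $|\hS|>B_ns$ we have $\FDP\ge1-1/B_n$. Hence $\fr(\theta,\hS)\ge\FNR(\theta,\hS')-1/B_n$, and the choice $B_n=L_s$ gives the lower bound in Theorem~\ref{thm:main}. We also have $\FNR(\theta,\hS)\ge\FNR(\theta,\hS')-P_\theta(|\hS|>B_ns)$. Finally, for $B_n=2$, we have $|\hS\triangle S|\ge|S\setminus\hS'|$. These two inequalities give the lower bounds in Theorem~\ref{thm:fnr}.

\subsection{Upper bound: reduction to one working sparsity}

\begin{prop}\label{prop:up}
Fix $b\in\R$ and suppose that $b_n\ge b$ for large $n$. Consider Rule A, or Rule B if the spectrum of $G$ lies in $[\kappa^{-1},\kappa]$. Uniformly over $\theta\in\Theta$ and $s\le m\le\bar s$, with $L=L_m$:
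\begin{enumerate}
\item[(i)] $P_\theta(|\hS_m\setminus S|>mL^{-3\nu})\le L^{-2}$ for large $n$;
\item[(ii)] $|S\setminus\hS_m|\le\Pb(b)s+mL^{-3\nu}+o_P(s)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the upper bounds, given Proposition~\ref{prop:up}]
Along the grid $L_{m_k}\ge L_{\bar s}+k$, so $\sum_kL_{m_k}^{-2}\to0$. With probability tending to one, we therefore have $|\hS_m\setminus S|\le mL_m^{-3\nu}$ at all grid points $m\ge s$.

The smallest such point $m_*$ satisfies $m_*<sL_{m_*}^\nu$. By (ii), $|\hS_{m_*}|\ge(\Phi(b)-o_P(1))s$, so $\hat m\ge m_*$ with probability tending to one. On these events
\[
2\hat mL_{\hat m}^{-2\nu}\le|\hS_{\hat m}|\le s+\hat mL_{\hat m}^{-3\nu},\qquad\text{and hence}\qquad s\le\hat m\le sL_{\hat m}^{2\nu}.
\]
At most three grid points satisfy the last two inequalities. Each of them has $mL_m^{-3\nu}\le sL_m^{-\nu}=o(s)$. Applying (ii) to each, we obtain, uniformly over $\Theta$,
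\begin{equation}\label{inprob}
|\hS_{\hat m}\setminus S|=o_P(s),\qquad |S\setminus\hS_{\hat m}|\le\Pb(b)s+o_P(s).
\end{equation}
Since $\Pb(b)<1$, it follows that $\sup_\Theta\FDR\to0$ and $\sup_\Theta\FNR\le\Pb(b)+o(1)$.

Now consider a subsequence along which $b_n\to b_\infty\in[-\infty,\infty]$. If $b_\infty>-\infty$, apply the above with $b<b_\infty$ and let $b\uparrow b_\infty$. If $b_\infty=-\infty$, use $\hS=\emptyset$. Together with the lower bound, this proves Theorems~\ref{thm:main} and~\ref{thm:adapt}. For the classification loss, replace $\hS_{\hat m}$ by $\emptyset$ when it has more than $2s$ elements. The normalised loss is then at most $3$, and \eqref{inprob} completes the proof of Theorem~\ref{thm:fnr}.
\end{proof}

From now on we work in the setting of Proposition~\ref{prop:up}. Taking $k=n$ in \eqref{bn} shows that $a\gtrsim\sqrt{L_s}\ge\sqrt L$. We also have $a\sqrt{\gamma_i}\ge\tau_i+b$ for every $i$. For $r_i\ge s$ this follows from \eqref{bn}, and for $r_i<s$ it holds because $\tau_i=0$ and $a\to\infty$. If $C$ meets $S$, then $\theta_C/a$ is feasible in \eqref{gamma} for each $i\in C\cap S$. Therefore
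\begin{equation}\label{energy}
\|X\theta_C\|\ge\tau_C+b,\qquad \|X\theta_C\|\gtrsim\sqrt{|C\cap S|\,L}.
\end{equation}
By Lemma~\ref{lem:count}, the graph of Section~\ref{sec:proc} has degree at most $L^5$. A connected set of size $k$ is traced by a walk of $2(k-1)$ steps. So at most $L^{10k}$ such sets contain a given vertex.

\subsection{Tests on connected sets}

\begin{lemma}\label{lem:null}
Let $\chi_C$ be the norm of an $\cN(0,(1+\delta)I_{|C|})$ vector, and let $p_C=P(\chi_C+\eps\sqrt{\kappa|C|}\ge t_C)$. Then $\sum_{C\text{ connected}}|C|\,p_C\le me^{-\lambda/8}$.
\end{lemma}

\begin{proof}
Put $k=|C|$. Since $\lambda k\le t_C^2\le3Lk$, the event implies
\[
\frac{\chi_C^2}{1+\delta}\ge t_C^2-O(L^{1/4}k)-3\delta Lk\ge\tau_C^2+\lambda k/2 .
\]
A $\chi^2_k$ variable has moment generating function $L^{k/2}$ at the point $(1-1/L)/2$. Since $\tau_C^2\le2L$, Chernoff's bound gives $p_C\le\exp(-\tau_C^2/2-\lambda k/6)$. Assign each $C$ to a vertex attaining $\tau_C$, and note that $\sum_ie^{-\tau_i^2/2}\le m(1+L)$. The sum is thus at most $m(1+L)\sum_{k\ge1}kL^{10k}e^{-\lambda k/6}\le me^{-\lambda/8}$.
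\end{proof}

\begin{lemma}\label{lem:power}
Fix $c>0$. Let the integers $k_\alpha\ge1$ have sum at most $s$, let $0\le\tau_\alpha\le\sqrt{2L}$, and suppose that
\[
\mu_\alpha\ge c\sqrt{k_\alpha L},\qquad \mu_\alpha\ge\tau_\alpha+b-c^{-1}k_\alpha L^{-1/4}.
\]
Let $(Z_\alpha)$ be a centred Gaussian vector with variances $1+\delta$, whose covariance matrix has norm at most $2\kappa^2$. Then, uniformly over such data,
\[
\sum_\alpha k_\alpha\mathbf 1\Big\{\mu_\alpha+Z_\alpha<\sqrt{\tau_\alpha^2+2\lambda k_\alpha}\Big\}\le\Pb(b)s+o_P(s).
\]
\end{lemma}

\begin{proof}
If $\tau_\alpha<c\sqrt{k_\alpha L}/2$, the event implies $Z_\alpha<-c\sqrt L/4$. These terms contribute $o_P(s)$ by Markov's inequality.

For the other terms, $k_\alpha\le8/c^2$ and $\tau_\alpha\ge c\sqrt L/2$. The threshold is then $\tau_\alpha+o(1)$, so the event implies $Z_\alpha<-b+o(1)$. Fix $x>0$, and take a $(1/x)$-Lipschitz function $\psi$ with $\mathbf 1_{z\le-b+x}\le\psi(z)\le\mathbf 1_{z\le-b+2x}$. The sum of $k_\alpha\psi(Z_\alpha)$ over these terms has mean at most $s(\Pb(b-2x)+o(1))$. By the Gaussian Poincar\'e inequality, its variance is at most $2\kappa^2x^{-2}\sum k_\alpha^2=O(s/x^2)$. Apply Chebyshev's inequality and let $x\to0$.
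\end{proof}

\subsection{Proof of Proposition~\ref{prop:up} for Rule A}

We begin with the structural fact behind the rule. Let $S^\circ=\{j\in S:|\theta_j|\le L\}$. Call a component $C$ of $S^\circ$ \emph{quiet} if $|(G\theta_{S^\circ\setminus C})_j|\le\eps$ for all $j\in C$. Say that a set $F\subset S^\circ$ \emph{catches} $C$ if $C$ meets $F\cup\cH(2L^{5/4}\theta_F)$. Put $R=\lceil L^{1/20}\rceil$.

\begin{lemma}\label{lem:catch}
There are sets $F_1,\dots,F_R\subset S^\circ$, each of size at most $f$, with the following property. The components of $S^\circ$ that are neither quiet nor caught by some $F_r$ have total size at most $0.99^Rs$.
\end{lemma}

\begin{proof}
Let $F$ contain each element of $S^\circ$ independently with probability $1/L$. Suppose that $C$ is not quiet, and let $j\in C$ witness this. Put
\[
\zeta=\sum_{l\in S^\circ\setminus C}G_{jl}\theta_l\mathbf 1\{l\in F\}.
\]
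Its mean $z$ satisfies $|z|\ge\eps/L=L^{-5/4}$. No $l$ in the sum is adjacent to $j$, so $|G_{jl}\theta_l|\le L^{-5/4}\le|z|$. If $\sigma^2$ is the variance of $\zeta$, then $E(\zeta-z)^4\le3\sigma^4+z^2\sigma^2$. Hence $E\zeta^4\le24(E\zeta^2)^2$, and the Paley--Zygmund inequality gives
\[
P(|\zeta|\ge L^{-5/4}/2)\ge P(\zeta^2\ge E\zeta^2/4)\ge1/50 .
\]
On this event $F$ catches $C$, because either $F$ meets $C$ or $(G\theta_F)_j=\zeta$. Also $P(|F|>f)\le1/\log L\le1/100$. By averaging, for any collection of components that are not quiet, some $F$ with $|F|\le f$ catches at least $1/100$ of their total size. Repeat this $R$ times.
\end{proof}

\paragraph{Step 1 (pilot and significant sets).}
Put $h=\theta-\tilde\theta$. By the definition of $\tilde\theta$, we have $\|Xh\|\le2\max_{|E|\le2m}\|P_E\xi'\|$. There are at most $e^{3mL}$ such sets $E$. By Gaussian concentration, with probability at least $1-e^{-mL}$,
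\begin{equation}\label{pilot}
\|Xh\|^2\lesssim mL,\qquad\|h\|^2\lesssim mL .
\end{equation}
The set $J_1=\{j:|(Gh)_j|\ge\eps\}$ then has $O(mL^{3/2})$ elements, by Lemma~\ref{lem:count}. Let $J_2$ be the union of the connected sets $C$ with $|C|\le m$ and $\|P_C\xi'\|+\eps\sqrt{\kappa|C|}\ge t_C$. By Lemma~\ref{lem:null}, $|J_2|\le m$ with probability at least $1-e^{-\lambda/8}$.

If $C$ avoids $J_1$, then $\|P_CXh\|\le\sqrt\kappa\,\|(Gh)_C\|\le\eps\sqrt{\kappa|C|}$. So every significant set meets $J=J_1\cup J_2$. On the above events $|J|\le mL^2$, and we work on these events from now on.

\paragraph{Step 2 (counting the candidates).}
Fix a set $K$ with $|K|\le mL^5$. The number of sets $U$ with $|U|\le m$ whose components all meet $K$ is at most
\begin{equation}\label{sets}
(eL^5)^m\,2^m\,L^{10m}=e^{O(m\log L)} .
\end{equation}
The three factors count the choices of one root in $K$ for each component, of the component sizes, and of the components themselves.

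Consider a move from a set $D$ with $|D|\le mL^{1/5}$, and put $d=|D|+m$. The set $F$ has at most $(en/f)^f=e^{O(m\log L)}$ possible values. Round the entries of $v$ towards zero to multiples of $1/L$, and call the result $v^\circ$. Then $Lv^\circ$ is an integer vector on $D\cup F$ with $\ell_1$ norm at most $dL^3$. So $v^\circ$ has $e^{O(d\log L)}$ possible values. Moreover,
\[
\cH(v)\subset\cH(2v^\circ)\cup F',\qquad F'=\cH(2(v-v^\circ)).
\]
Lemma~\ref{lem:count} gives $|\cH(2v^\circ)|\le4\kappa^2mL^4$ and $|F'|\le4\kappa^2d/L^2\le f$. Thus $F'$ also has $e^{O(m\log L)}$ possible values. Given $(F,v^\circ,F')$, apply \eqref{sets} with $K=J\cup F\cup F'\cup\cH(2v^\circ)$. We conclude that one move from $D$ can lead to at most $e^{O(d\log L)}$ sets.

Candidates have size at most $3mL^{1/8}$, so their number is $\exp\{O(mL^{1/4}\log L)\}$. They depend only on $Y'$, which is independent of $\xi''$. Hence, with conditional probability at least $1-e^{-L^{1/4}}$,
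\begin{equation}\label{noise}
\max_{D\text{ candidate}}\|P_D\xi''\|^2\lesssim L^{2/3}\cdot mL^{1/4}\log L\le mL^{19/20}.
\end{equation}
The events of Steps 1 and 2 hold together with probability at least $1-L^{-2}$. We work on their intersection.

\paragraph{Step 3 (further moves gain little).}
Comparing $\hD$ with $D_0\subset\hD$, and using \eqref{pilot} and \eqref{noise}, we get
\[
mL^{9/10}\ell(\hD)\le\|(P_{\hD}-P_{D_0})Y''\|^2\le2\|Xh\|^2+2\|P_{\hD}\xi''\|^2\lesssim mL .
\]
So $\ell(\hD)\lesssim L^{1/10}$. Any set $D$ reached from $\hD$ in at most $2R+1$ moves is therefore a candidate. The optimality of $\hD$ gives $\|(P_D-P_{\hD})Y''\|^2\le(2R+1)mL^{9/10}$. With \eqref{noise}, this yields
\begin{equation}\label{stat}
\|(P_D-P_{\hD})X\theta\|^2\lesssim mL^{19/20}.
\end{equation}

\paragraph{Step 4 (reaching the signals).}
Starting from $\hD$, make $R$ moves using the sets of Lemma~\ref{lem:catch}. In move $r$ take $F=F_r$ and $v=2L^{5/4}\theta_{F_r}$, and let $U$ be the union of the components of $S^\circ$ caught by $F_r$. This is allowed, since $\|v\|^2\le4L^{9/2}f\le mL^4$.

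Make one more move, as follows. Take $F=(S\setminus S^\circ)\setminus D_0$. On this set $|h_j|>L$, so $|F|\le\|h\|^2/L^2\le f$. Take $v=g/\eps$, where
\[
g=\theta_{S\setminus S^\circ}-\tilde\theta=h-\theta_{S^\circ}.
\]
This vector is supported on $D_0\cup F$, and $\|v\|^2\lesssim mL^{5/2}$. Let $U$ be the union of the components of $S^\circ$ that are significant or meet $\cH(v)$. Call the resulting set $D^0$. It contains $\hD$ and $S\setminus S^\circ$.

Let $C$ be a quiet component not contained in $D^0$. Then $C$ is not significant, and $|(Gg)_j|<\eps$ on $C$. Write
\[
Y'-X\tilde\theta=X\theta_C+X(\theta_{S^\circ\setminus C}+g)+\xi',
\]
and project on the unit vector $X\theta_C/\|X\theta_C\|$. Since $\|\theta_C\|_1\le\|\theta_C\|^2/a\le\kappa\|X\theta_C\|^2/a$, we obtain
\[
t_C>\mu_C+Z_C,\qquad \mu_C=\Big(1-\frac{2\kappa\eps}a\Big)\|X\theta_C\|,\qquad Z_C=\frac{\langle X\theta_C,\xi'\rangle}{\|X\theta_C\|}.
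\]
The quiet components are deterministic and disjoint. By \eqref{src}, the covariance matrix of $(Z_C)$ has norm at most $(1+\delta)\kappa^2$. By \eqref{energy} and $\eps/a\lesssim L^{-3/4}$, the numbers $\mu_C$ satisfy the conditions of Lemma~\ref{lem:power} with $k_C=|C|$. Lemmas~\ref{lem:power} and~\ref{lem:catch} therefore give
\begin{equation}\label{missed}
|S\setminus D^0|\le\Pb(b)s+o_P(s).
\end{equation}

\paragraph{Step 5 (accuracy on $D^0$).}
Let $\theta^*$ be the vector supported on $\hD$ with $X\theta^*=P_{\hD}X\theta$, and put $w=\theta-\theta^*$. Since $D_0\subset\hD$, we have $\|Xw\|\le\|Xh\|$, and so $\|w\|^2\lesssim mL$. Make $R$ further moves, with $F=\emptyset$ and $v=w_{D^i}$:
\[
D^{i+1}=D^i\cup\big(S\cap\cH(w_{D^i})\big),\qquad0\le i<R .
\]
The increments $D^{i+1}\setminus D^i$ are disjoint. Hence some $i<R$ has $\|w_{D^{i+1}\setminus D^i}\|^2\le\|w\|^2/R\lesssim mL^{19/20}$.

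We bound $\langle Xw_{D^i},Xw\rangle$ from both sides. Since $P_{D^R}Xw=(P_{D^R}-P_{\hD})X\theta$, \eqref{stat} gives
\[
\langle Xw_{D^i},Xw\rangle=\langle Xw_{D^i},P_{D^R}Xw\rangle\lesssim\|w_{D^i}\|\,(mL^{19/20})^{1/2}.
\]
Outside $D^{i+1}$ the vector $w$ is supported on $S$, and $|(Gw_{D^i})_j|<1$ for $j\in S\setminus D^{i+1}$. Therefore
\[
\langle Xw_{D^i},Xw\rangle\ge\kappa^{-1}\|w_{D^i}\|^2-\kappa\|w_{D^i}\|\,\|w_{D^{i+1}\setminus D^i}\|-\|w_S\|_1 .
\]
Here $\|w_S\|_1\le\sqrt m\,\|w\|\lesssim m\sqrt L$. The two bounds together imply $\|w_{D^0}\|^2\le\|w_{D^i}\|^2\lesssim mL^{19/20}$. Also $X(\hat\theta-\theta^*)=P_{\hD}\xi''$. By \eqref{noise} we conclude that
\[
\|(\hat\theta-\theta)_{D^0}\|^2\lesssim mL^{19/20}.
\]
Now $\hS_m\subset D^0$ and $a\ge2L^{0.49}$. So each element of $(\hS_m\triangle S)\cap D^0$ contributes at least $L^{0.98}$ to the left side. There are thus $O(mL^{-0.03})\le mL^{-3\nu}$ such elements. This proves (i), and together with \eqref{missed} it proves (ii). \qed

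\subsection{Proof of Proposition~\ref{prop:up} for Rule B}

\paragraph{Step 1 (screening).}
The covariance of $W''$ is at most $2\kappa L^{2/3}I$. Let $T$ be a set of nulls. Applying the Gaussian tail bound to the $2^{|T|}$ signed sums of $W''_T$ gives
\begin{equation}\label{screen}
P(T\subset A)\le\pi^{|T|},\qquad\pi=2\exp(-L^{1/6}/(4\kappa)).
\end{equation}
For $j\in S$ we have $P(j\notin A)\le\exp(-\theta_j^2/(16\kappa L^{2/3}))$. Since $|\theta_j|\gtrsim\sqrt L$,
\begin{equation}\label{lost}
E\big[|S\setminus A|+\|\theta_{S\setminus A}\|^2\big]\le se^{-L^{1/4}}.
\end{equation}
The set $A$ is independent of $\xi'$. Given $A$, we have
\[
\check\theta=\theta_A+\beta+e,\qquad e\sim\cN\big(0,(1+\delta)(G_{AA})^{-1}\big),\qquad\|\beta\|\le\kappa^2\|\theta_{S\setminus A}\|,
\]
where $\beta=(G_{AA})^{-1}G_{A,A^c}\theta_{A^c}$. Each $Q_C$ has spectrum in $[\kappa^{-1},\kappa]$. Call a component $C$ of $A$ \emph{biased} if $\|\beta_C\|>\eps\sqrt{|C|}$. Biased components have total size at most $\|\beta\|^2/\eps^2$. By \eqref{lost}, the expectation of this size is at most $se^{-L^{1/5}}$.

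\paragraph{Step 2 (false discoveries).}
Let $J=S\cup\{j:\sum_{l\in S}G_{jl}^2\ge1/(2L)\}$. Since $\sum_jG_{jl}^2\le\kappa^2$ for each $l$, we have $|J|\lesssim sL$. A false discovery outside the biased components is of one of three kinds.

(a) \emph{Its component meets $J$.} Either it lies in $J$, or a shortest path joins it to $J$ within $A$. All vertices of that path, apart from the one in $J$, are nulls. By \eqref{screen}, the expected number of nulls in components meeting $J$ is at most
\[
|J|\Big(\pi+\sum_{k\ge1}(L^5\pi)^k\Big)\le se^{-L^{1/7}}.
\]

(b) \emph{Its component avoids $J$ and contains a heavy vertex $j$.} For nulls $l\ne j$ not adjacent to $j$, put $x_l=L^{9/2}G_{jl}^2\le1$. Since $j\notin J$, we must have $\sum_lx_l\mathbf 1\{l\in A\}\ge L^{7/2}/2$. Expanding the product and using \eqref{screen},
\[
E\exp\Big(\sum_lx_l\mathbf 1\{l\in A\}\Big)\le\prod_l(1+2\pi x_l)\le\exp(2\pi\kappa^2L^{9/2})\le2 .
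\]
So a given $j\notin J$ is heavy with probability at most $2\exp(-L^{7/2}/2)$. Sum over $j$ and over paths of $k$ nulls starting at $j$, and use the Cauchy--Schwarz inequality. The expected number of discoveries of this kind is at most
\[
n\sum_{k\ge1}L^{5k}\big(2\pi^ke^{-L^{7/2}/2}\big)^{1/2}\le me^{-L}.
\]

(c) \emph{Its component $C$ avoids $J$, and $\|Q_C^{1/2}\check\theta_C\|\ge t_C$.} Here $\theta_C=0$ and $\|Q_C^{1/2}\beta_C\|\le\eps\sqrt{\kappa|C|}$. Given $A$, the variable $\|Q_C^{1/2}e_C\|$ has the law of $\chi_C$. By Lemma~\ref{lem:null}, the expected number is at most $me^{-\lambda/8}$.

Altogether $E|\hS_m\setminus S|\le me^{-L^{1/8}}$, and Markov's inequality gives (i).

\paragraph{Step 3 (missed signals).}
Discard the signals outside $A$, those in biased components, and those in components containing more nulls than signals. By Step 1 and case (a), their expected number is $o(s)$. Components with a heavy vertex are selected. Any remaining component $C$ that meets $S$ has $|C|\le2k_C$, where $k_C=|C\cap S|$, and satisfies $\sum_{j\in C}\sum_{l\in A\setminus C}G_{jl}^2\le|C|/L$. Since $Q_C$ is a Schur complement of $G_{AA}$,
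\[
\|Q_C^{1/2}\theta_C\|^2\ge\|X\theta_C\|^2-\kappa\|G_{A\setminus C,C}\,\theta_C\|^2\ge(1-\kappa^2|C|/L)\|X\theta_C\|^2 .
\]
We also have $\|Q_C^{1/2}\theta_C\|\ge a\sqrt{k_C/\kappa}$. By \eqref{energy}, the numbers $\mu_C=\|Q_C^{1/2}\theta_C\|-\eps\sqrt{2\kappa k_C}$ satisfy the conditions of Lemma~\ref{lem:power}. Projecting on $Q_C^{1/2}\theta_C$ gives
\[
\|Q_C^{1/2}\check\theta_C\|\ge\mu_C+Z_C,\qquad Z_C=\theta_C^\top Q_Ce_C/\|Q_C^{1/2}\theta_C\| .
\]
Given $A$, each $Z_C$ is $\cN(0,1+\delta)$. The coefficient vectors of the $Z_C$ have disjoint supports and squared norms at most $\kappa$, so the covariance matrix of $(Z_C)$ has norm at most $2\kappa^2$. Since $t_C^2\le\tau_C^2+2\lambda k_C$, Lemma~\ref{lem:power}, applied conditionally on $A$, proves (ii). \qed

\end{document}
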